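\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mk}[1]{\mathfrak{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\con}{\subseteq}
\DeclareMathOperator{\conv}{co}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\hgt}{ht}

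\begin{document}

\title{The notions of sequential compactness in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a Banach space is compact for a given mode of convergence when each of its sequences has a subsequence converging in that mode. We determine all the notions of compactness which come from a mode that is linear, closed under uniform limits, and preserved by subsequences and by domination. Boundedness apart, they are indexed by two ordinals $\be\le\xi\le\om_1$. In particular, the Banach-Saks property and its transfinite versions are the only notions between norm and weak compactness. We decide for every notion whether it passes to convex hulls, and we classify the closed injective operator ideals which are determined by sequences.
\end{abstract}

\maketitle

\section{Introduction}

Several of the basic smallness conditions for a subset $A$ of a Banach space have the same form: every sequence in $A$ must have a subsequence which converges in some sense. Norm convergence gives the relatively compact sets, Ces\`aro convergence the Banach-Saks sets, weak convergence the relatively weakly compact sets, and the weak Cauchy condition the weakly precompact sets. Each of these classes has its own theory, and they do not always behave alike. By theorems of Mazur, Krein-\v{S}mulian and Stegall, three of them are stable under convex hulls, whereas J.~Lopez-Abad, C.~Ruiz and P.~Tradacete \cite{LRT} constructed a Banach-Saks set whose convex hull is not Banach-Saks. One would like to know which other notions of this form exist, and which of them satisfy a theorem of Mazur type. We answer both questions completely.

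We call \emph{mode of convergence} any class of bounded sequences which contains the norm convergent ones and is stable under linear combinations, uniform limits, subsequences, and operators defined on the span of the sequence (Definition \ref{mode}). No definability is assumed, and no ordinal or family of finite sets appears in these conditions. Our main result, Theorem \ref{main}, says that they are nevertheless very rigid. Unless all bounded sets are compact for the mode, there are unique ordinals $\be\le\xi\le\om_1$ such that its compact sets form the following class $\mc K_{\be,\xi}$: a set belongs to $\mc K_{\be,\xi}$ when each of its sequences has a weakly Cauchy subsequence of Szlenk index at most $\om^\xi$ whose limit has oscillation rank at most $\om^\be$. The four classes above are $\mc K_{0,0}$, $\mc K_{0,1}$, $\mc K_{0,\om_1}$ and $\mc K_{\om_1,\om_1}$. It follows that the Banach-Saks property, in spite of being defined through one particular summation method, is the smallest notion of compactness beyond norm compactness. It also follows that its transfinite versions exhaust the interval between norm and weak compactness.

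With the list at hand we show in Theorem \ref{hull} that $\mc K_{\be,\xi}$ is stable under convex hulls exactly when $\xi$ is zero or infinite. The negative cases are the example in \cite{LRT} and its extension to finite orders by K.~Beanland and R.~M.~Causey \cite{BC2}; the positive cases are obtained by a probabilistic argument. We also disprove Conjecture 1 of \cite{LRT}, on spreading families. Finally, the classification gives all the closed injective operator ideals which are determined by sequences (Theorem \ref{ideals}). The compact and the weakly compact operators turn out to be the only proper ones which are stable under adjoints. In this setting, therefore, the theorems of Schauder and Gantmacher have no further analogue.

The two ordinal invariants are classical. They are, in essence, the convergence and oscillation ranks of A.~S.~Kechris and A.~Louveau \cite{KL}. That large ranks produce $\ell_1$-spreading models is known from the work of R.~Haydon, E.~Odell and H.~P.~Rosenthal \cite{HOR} and of P.~Kiriakouli \cite{Ki}; for weakly null sequences see \cite{AA,AMT,AG}. Our lower estimates continue this line and use the two-level argument of Rosenthal's $\ell_1$ theorem \cite{Ro1}. The classification needs in addition a matching upper estimate: a sequence with small ranks can be rebuilt, along a subsequence and up to a small uniform error, from two families of model sequences. This step is inspired by the approximation of Baire-1 functions in \cite{KL} and by a lemma of M.~Zippin \cite{Zi}. The correspondence between classes of sequences, classes of sets and operator ideals goes back to I.~Stephani \cite{St} (see also \cite{Wo}), and ordinal scales of ideals are studied in \cite{Br,BC1}. We know of no earlier result showing that such scales account for all the possibilities.

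Section 2 contains the definitions, the classes $\mc K_{\be,\xi}$ and the model sequences. The classification is proved in Section 3. Section 4 deals with convex hulls, and Section 5 with operator ideals.

\section{Notation, definitions and first facts}

Banach spaces are real. The ball $B_{X^*}$ always carries the weak$^*$ topology, and the elements of $X^{**}$ are regarded as functions on it. The \emph{limit} of a weakly Cauchy sequence is its weak$^*$ limit in $X^{**}$. We say that $(x_n)_n$ \emph{dominates} $(y_n)_n$ when there is $C$ such that $\|\sum_n c_ny_n\|\le C\|\sum_n c_nx_n\|$ for all $(c_n)_n\in c_{00}$. The letters $M,N$ denote infinite subsets of $\N=\{1,2,\dots\}$.

A \emph{spread} of $\{n_1<\dots<n_p\}$ is a set $\{m_1<\dots<m_p\}$ with $m_i\ge n_i$ for all $i$. We use the generalized Schreier families $\mc S_\al$, $\al<\om_1$, of \cite{AA}. Thus $\mc S_0=\{s:\#s\le1\}$ and $\mc S_1=\{s:\#s\le\min s\}$. Each $\mc S_\al$ is a compact family of finite subsets of $\N$ which contains the singletons and is stable under subsets and spreads. Let $\hgt(s)$ be the Cantor-Bendixson height of $s$ in $\mc S_\al$. Then $\hgt(\emptyset)=\om^\al$, the height decreases strictly under proper end extensions, and
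\begin{equation}\label{height}
\text{if $\ga<\hgt(s)$, then $s\cup\{n\}\in\mc S_\al$ and $\hgt(s\cup\{n\})\ge\ga$ for all large $n$.}
\end{equation}
A bounded sequence $(x_n)_n$ \emph{generates an $\ell_1^\al$-spreading model} when there is $\de>0$ such that $\|\sum_{n\in s}c_nx_n\|\ge\de\sum_{n\in s}|c_n|$ for all $s\in\mc S_\al$ and all scalars. This property passes to subsequences. For $1\le\xi<\om_1$, a relatively weakly compact set is \emph{relatively $\xi$-weakly compact} when it contains no sequence $(x_n)_n$, with weak limit $x$, such that $(x_n-x)_n$ generates an $\ell_1^\xi$-spreading model. These are the transfinite Banach-Saks properties which originate in \cite{AMT}, indexed as in \cite{BC2}.

\begin{defn}\label{mode}
A \emph{mode of convergence} $\mc C$ assigns to every Banach space $X$ a set $\mc C(X)$ of bounded sequences in $X$, in such a way that:
\begin{enumerate}
\item[(C1)] $\mc C(X)$ is a closed linear subspace of $\ell_\infty(X)$ containing the norm convergent sequences.
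\item[(C2)] Every subsequence of a sequence in $\mc C(X)$ is in $\mc C(X)$.
\item[(C3)] If a sequence in $\mc C(X)$ dominates a sequence $(y_n)_n$ in $Y$, then $(y_n)_n\in\mc C(Y)$.
\end{enumerate}
A set $A\con X$ is \emph{$\mc C$-compact} when every sequence in $A$ has a subsequence in $\mc C(X)$. The class of the $\mc C$-compact sets is the \emph{notion of compactness} of $\mc C$.
\end{defn}

Ces\`aro convergence does not satisfy (C2), but we will see in Corollary \ref{summ} that this makes no difference. Classes which depend on the ambient space, such as the limited sets, or which are not decided by subsequences, such as the super weakly compact sets, are outside this framework. The questions from the introduction now read as follows.

\begin{que}\label{q1}
What are the notions of compactness?
\end{que}

\begin{que}\label{q2}
Which of them are stable under convex hulls?
\end{que}

\begin{lemma}\label{diag}
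Let $\mc C$ be a mode of convergence, and let $(x_n)_n$ be a bounded sequence in a closed subspace $X$ of $Y$. Suppose that for every $\vep>0$, every subsequence of $(x_n)_n$ has a further subsequence at distance at most $\vep$ from $\mc C(Y)$. Then $(x_n)_n$ has a subsequence in $\mc C(X)$.
\end{lemma}

\begin{proof}
Choose $M_1\supseteq M_2\supseteq\cdots$ with $(x_n)_{n\in M_k}$ at distance at most $1/k$ from $\mc C(Y)$, and let $m_k$ be the $k$-th element of $M_k$. For each $k$, the sequence $(x_{m_j})_j$ differs in finitely many terms from a subsequence of $(x_n)_{n\in M_k}$. By (C1) and (C2) it belongs to $\mc C(Y)$, and by (C3) to $\mc C(X)$.
\end{proof}

In particular, $A\con X$ is $\mc C$-compact as soon as for every $\vep>0$ there is a $\mc C$-compact set $A_\vep$ with $A\con A_\vep+\vep B_X$.

Both of our invariants are instances of the next definition.

\begin{defn}
Let $B\con X^{**}$ be bounded, and write $|f|_B:=\sup_{x^{**}\in B}|x^{**}(f)|$. An \emph{$\vep$-gauge} for $B$ is an ordinal-valued function $r$ on $B_{X^*}$ such that every $f\in B_{X^*}$ has a neighborhood all of whose points $h$ satisfy
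\begin{equation}\label{gauge}
\text{either}\quad r(h)<r(f),\qquad\text{or}\quad r(h)=r(f)\ \text{ and }\ |h-f|_B\le\vep .
\end{equation}
The \emph{order} $o(B)$ is the least $\xi$ such that for every $\vep>0$ there is an $\vep$-gauge for $B$ with values smaller than $\om^\xi$ (or $\infty$, if there is no such $\xi$). The order of a point or of a sequence is that of the corresponding set.
\end{defn}

A gauge is upper semicontinuous, so it attains a maximum on every nonempty closed set. Let $d_\vep$ be the Szlenk derivation, which removes from a closed subset of $B_{X^*}$ its relatively open subsets of $|\cdot|_B$-diameter at most $\vep$. If its iterates reach the empty set, then $r(f):=\max\{\ga:f\in d_\vep^\ga(B_{X^*})\}$ is an $\vep$-gauge. Conversely, any $\vep$-gauge $r$ satisfies $d_{2\vep}^\ga(B_{X^*})\con\{r\ge\ga\}$, by induction on $\ga$. So $o(B)\le\xi$ means that the Szlenk index of $B$ is at most $\om^\xi$. For a single point $x^{**}$ it means that the oscillation rank \cite{KL} of $x^{**}$ on $B_{X^*}$ is at most $\om^\xi$. By the theorems of Ascoli and Banach-Dieudonn\'e, the sets of order $0$ are the relatively compact subsets of $X$.

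We write $\oplus$ for the natural sum of ordinals. It is strictly increasing in each variable, and the set of ordinals smaller than $\om^\xi$ is closed under it.

\begin{prop}\label{basic}
Let $B,B'\con X^{**}$ be bounded.
\begin{enumerate}
\item[(a)] $o(B+B')\le\max\{o(B),o(B')\}$.
\item[(b)] If for every $\vep>0$ there is $B_\vep$ with $o(B_\vep)\le\xi$ and $B\con B_\vep+\vep B_{X^{**}}$, then $o(B)\le\xi$.
\item[(c)] $o(T^{**}B)\le o(B)$ for every operator $T:X\to Y$, with equality if $T$ is an isometric embedding.
\item[(d)] If $(x_n)_n$ is weakly Cauchy with limit $x^{**}$, then $o(x^{**})\le o((x_n)_n)\le\om_1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a): If $r,r'$ are $\vep$-gauges for $B,B'$, then $r\oplus r'$ is a $2\vep$-gauge for $B+B'$. (b): An $\vep$-gauge for $B_\vep$ is a $3\vep$-gauge for $B$.

(c): For the inequality, compose a gauge with a multiple of $T^*$. Now let $T$ be an isometric embedding and $r$ an $\vep$-gauge for $T^{**}B$. For $f\in B_{X^*}$ let $r'(f)$ be the maximum of $r$ on the nonempty set $\{g\in B_{Y^*}:T^*g=f\}$. Take a net $h_i\to f$ with $r'(h_i)\ge r'(f)$, and points $g_i$ at which the maxima $r'(h_i)$ are attained. Along a subnet, $g_i\to g$ with $T^*g=f$, so that $r(g)\le r'(f)\le r(g_i)$. By \eqref{gauge}, eventually along this subnet $r'(h_i)=r'(f)$ and $|h_i-f|_B\le\vep$. Hence $r'$ is an $\vep$-gauge for $B$.

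(d): A gauge for the sequence is a gauge for its limit. For the second inequality we may assume by (c) that $X$ is separable. By Baire's theorem, for every nonempty closed $C\con B_{X^*}$ there are $m$ and a nonempty relatively open subset of $C$ on which $|x_n-x_m|\le\vep/3$ for all $n\ge m$. Shrinking it so that $x_1,\dots,x_m$ oscillate by at most $\vep/3$, we see that $d_\vep(C)\ne C$. Since $B_{X^*}$ has a countable base, the derivation reaches the empty set at a countable stage.
\end{proof}

\begin{defn}
For $\be\le\xi\le\om_1$, let $\mc C_{\be,\xi}$ consist of the weakly Cauchy sequences of order at most $\xi$ whose limit has order at most $\be$. By Proposition \ref{basic} this is a mode of convergence. We denote its notion of compactness by $\mc K_{\be,\xi}$.
\end{defn}

It is now clear that $\mc K_{0,0}$, $\mc K_{0,\om_1}$ and $\mc K_{\om_1,\om_1}$ consist of the relatively compact, the relatively weakly compact and the weakly precompact sets, respectively.

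\begin{lemma}\label{spread}
A weakly null sequence generating an $\ell_1^\al$-spreading model has order greater than $\al$.
\end{lemma}

\begin{proof}
Let $(x_n)_n$ be the sequence, $\de$ its constant, and $r$ a $\de/2$-gauge for it. By the Hahn-Banach theorem, the closed set $C_s:=\{f\in B_{X^*}:f(x_n)\ge\de\text{ for all }n\in s\}$ is nonempty for $s\in\mc S_\al$. Let $R(s)$ be the maximum of $r$ on $C_s$. Suppose that $R(s\cup\{n\})=R(s)$ for infinitely many $n$, as witnessed by points $f_n\in C_{s\cup\{n\}}$. A cluster point $f$ of these lies in $C_s$, so $r(f)\le r(f_n)$. Then \eqref{gauge} gives $f(x_n)\ge\de/2$ for infinitely many $n$, which is impossible. So, when $\hgt(s)>0$, we have $R(s\cup\{n\})<R(s)$ for all large $n$. By \eqref{height} and induction $R(s)\ge\hgt(s)$, and therefore $R(\emptyset)\ge\om^\al$.
\end{proof}

We turn to the model sequences. For a scalar sequence $w$ let $\jump(w):=\{n\in\N:w_n\ne w_{n-1}\}$, where $w_0:=0$. Consider the countable compact spaces
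\[
T_\al:=\{w\in\{-1,0,1\}^\N:\supp w\in\mc S_\al\},\qquad
K_\al:=\{w\in\{-1,0,1\}^\N:\jump(w)\in\mc S_\al\}.
\]
Let $u^\al=(u^\al_n)_n$ in $C(T_\al)$ and $v^\al=(v_n^\al)_n$ in $C(K_\al)$ be the sequences of coordinate functions. Explicitly,
\[
\Big\|\sum_n c_nu^\al_n\Big\|=\sup_{s\in\mc S_\al}\sum_{n\in s}|c_n|,\qquad
\Big\|\sum_n c_nv^\al_n\Big\|=\sup_{\{n_1<\dots<n_p\}\in\mc S_\al}\ \sum_{i=1}^p\Big|\sum_{n_i\le n<n_{i+1}}c_n\Big|,
\]
with $n_{p+1}:=\infty$. So $u^\al$ is the unit basis of the generalized Schreier space, $u^0$ and $v^0$ are the unit and the summing bases of $c_0$, and $v^\al$ is a summing basis of James-Schreier type (compare \cite{BL}). Both sequences converge pointwise, so $u^\al$ is weakly null and $v^\al$ is weakly Cauchy.

\begin{prop}\label{models}
Let $\al<\om_1$.
\begin{enumerate}
\item[(a)] The closed absolutely convex hulls of $u^\al$ and $v^\al$ belong to $\mc K_{0,\al+1}$ and $\mc K_{\al+1,\al+1}$, respectively.
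\item[(b)] Every subsequence of $u^\al$, and also the limit of $v^\al$, has order greater than $\al$.
\end{enumerate}
\end{prop}

\begin{proof}
(a): If $w'\ne w$ is close enough to $w$ in $T_\al$, then $\supp w'$ is a proper end extension of $\supp w$. The same holds in $K_\al$ for the sets of jumps. So the points of these two spaces have Cantor-Bendixson height at most $\om^\al$. By C.~Samuel's theorem \cite{Sa}, if $K$ is countable compact and $K^{(\om^{\al+1})}=\emptyset$, then $C(K)$ has Szlenk index at most $\om^{\al+1}$. As $C(K)^*$ is separable, Proposition \ref{basic} (d) gives $B_{C(K)}\in\mc K_{\al+1,\al+1}$. The first hull is moreover weakly compact, by the Krein-\v{S}mulian theorem.

(b): The first assertion follows from Lemma \ref{spread}. For the second, let $r$ be a $1/2$-gauge for the limit $v^{**}$. For $s\in\mc S_\al$ let $f_s$ be the evaluation at the $\{0,1\}$-valued $w$ with $\jump(w)=s$. Then $f_{s\cup\{n\}}\to f_s$ and $|v^{**}(f_{s\cup\{n\}}-f_s)|=1$. So \eqref{height} and \eqref{gauge} give $r(f_s)\ge\hgt(s)$, by induction.
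\end{proof}

\section{The classification of the notions of compactness}

The answer to Question \ref{q1}, and our main result, is the following.

\begin{thm}\label{main}
Let $\mc C$ be a mode of convergence which does not contain all bounded sequences. Then there is a unique pair of ordinals $\be\le\xi\le\om_1$ such that the notion of compactness of $\mc C$ is $\mc K_{\be,\xi}$. It is given by
\begin{equation}\label{pair}
\xi=\min\big(\{\al<\om_1:u^\al\notin\mc C\}\cup\{\om_1\}\big),\qquad
\be=\min\big(\{\al<\om_1:v^\al\notin\mc C\}\cup\{\xi\}\big).
\end{equation}
\end{thm}

The proof has two parts. We first show that a sequence of large order produces a model sequence, and then that a sequence of small order is produced by model sequences.

\subsection{Lower estimates}

Let $(e_k)_k$ be the unit vectors. For $w\in T_\al$ we write $\hgt(w):=\hgt(\supp w)$ and $w|k:=\sum_{i\le k}w_ie_i$. The \emph{successors} of $w$ are the points $w\pm e_k\in T_\al$ with $k$ beyond the support of $w$.

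\begin{lemma}\label{tree}
Let $(x_n)_n$ be a weakly Cauchy sequence in a separable space $X$, with limit $x^{**}$, and let $\al<\om_1$. Suppose that we are in one of the following cases:
\begin{enumerate}
\item[(I)] $o(x^{**})>\al$.
\item[(II)] Every subsequence of $(x_n)_n$ has order greater than $\al$.
\end{enumerate}
Then there are reals $a<b$, a subsequence $(y_k)_k$ of $(x_n)_n$ and a continuous map $w\mapsto g_w$ from $T_\al$ into $B_{X^*}$ with the following properties, where $\eta:=(b-a)/8$.
\begin{enumerate}
\item[(a)] If $w\pm e_k$ are successors of $w$, then $x^{**}(g_{w-e_k})<a<b<x^{**}(g_{w+e_k})$ in case {\rm(I)}, and $g_{w-e_k}(y_k)<a<b<g_{w+e_k}(y_k)$ in case {\rm(II)}.
\item[(b)] $|g_w(y_k)-g_{w|k}(y_k)|\le\eta2^{-k}$ for all $w$ and $k$. If $w_k=0$, then $|g_w(y_k)-x^{**}(g_{w|k})|\le2\eta2^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z_n:=x^{**}$ in case (I) and $z_n:=x_n$ in case (II). Fix a metric and a countable base for $B_{X^*}$. Say that $z_n$ \emph{crosses} $[a,b]$ on a set when it takes there a value below $a$ and a value above $b$.

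By recursion on $\ga\le\om^\al$ we define infinite sets $M_\ga$, decreasing modulo finite sets, and closed sets $L^\ga_{a,b}$ for all rationals $a<b$. Start with $M_0:=\N$ and $L^0_{a,b}:=B_{X^*}$. Choose $M_{\ga+1}\con M_\ga$ so that, for all $a<b$ and all basic open $V$, the statement ``$z_n$ crosses $[a,b]$ on $V\cap L^\ga_{a,b}$'' is eventually true or eventually false for $n\in M_{\ga+1}$. Obtain $L^{\ga+1}_{a,b}$ by removing from $L^\ga_{a,b}$ every $V$ for which it is eventually false. At limit stages intersect the closed sets and diagonalize the sets $M_\ga$. Let $M:=M_{\om^\al}$.

\begin{claim}
There are $a<b$ such that $L^{\om^\al}_{a,b}\neq\emptyset$.
\end{claim}

Suppose not, and fix a rational $\de>0$. For each of the finitely many integers $j$ with $|j\de|\le\sup_n\|z_n\|$, let $r_j(f)<\om^\al$ be the largest $\ga$ such that $f\in L^\ga_{j\de,(j+1)\de}$. Let $r$ be the natural sum of the $r_j$. Each $f$ has a neighborhood $V$ such that, for every $j$, we have $r_j\le r_j(f)$ on $V$, and $z_n$ crosses $[j\de,(j+1)\de]$ on $V\cap\{r_j=r_j(f)\}$ for only finitely many $n\in M$. On $V\cap\{r=r(f)\}$ all the $r_j$ are constant, so there $z_n$ oscillates by at most $2\de$ for all but finitely many $n\in M$. In case (I) there are no exceptional $n$, and in case (II) we remove them by shrinking $V$. So $r$ is a $2\de$-gauge for $(z_n)_{n\in M}$ with values below $\om^\al$. As $\de$ was arbitrary, this contradicts the hypothesis, and the claim is proved.

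Fix such $a<b$ and write $L^\ga:=L^\ga_{a,b}$. We choose $m_1<m_2<\cdots$ in $M$, with $y_k:=x_{m_k}$, and points $g_w\in L^{\hgt(w)}$. Start with any $g_0\in L^{\om^\al}$. Before step $k$, the point $g_w$ is known for the finitely many $w$ supported in $[1,k-1]$. For these $w$ let $V_w$ be the set of $h\in B_{X^*}$ at distance less than $2^{-k}$ from $g_w$ such that $|(h-g_w)(y_i)|<\eta2^{-k}$ for all $i<k$. If $w\pm e_k\in T_\al$, then $g_w\in L^{\hgt(w+e_k)+1}$, so $z_n$ crosses $[a,b]$ on $V_w\cap L^{\hgt(w+e_k)}$ for all large $n\in M$. Take $m_k$ so large that this holds at $n=m_k$ for all such $w$, and that
\[
|g_w(x_{m_k})-x^{**}(g_w)|\le\eta2^{-k}\quad\text{for every $w$ supported in $[1,k-1]$.}
\]
Let $g_{w-e_k}$ and $g_{w+e_k}$ witness the crossing. Then (a) holds. Continuity and (b) follow by adding up the errors made at the steps after $k$.
\end{proof}

\begin{prop}\label{lower}
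Let $(x_n)_n$ be weakly Cauchy with limit $x^{**}$, and let $\al<\om_1$.
\begin{enumerate}
\item[(a)] If $o(x^{**})>\al$, then some subsequence dominates $v^\al$.
\item[(b)] If every subsequence has order greater than $\al$, then there is a subsequence $(y_n)_n$ such that $(y_{2n}-y_{2n-1})_n$ dominates $u^\al$. Moreover, $(y_n)_n$ generates an $\ell_1^\al$-spreading model.
\end{enumerate}
\end{prop}

\begin{proof}
We work in the closed span of the sequence and apply Lemma \ref{tree}. Fix $(c_n)_n\in c_{00}$ and put $m:=\max_n|c_n|$.

(a): Given $\{n_1<\dots<n_p\}\in\mc S_\al$, let $d_i:=\sum_{n_i\le n<n_{i+1}}c_n$, choose signs $\sigma_i$ with $\sigma_id_i=|d_i|$, and put $w:=\sum_i\sigma_ie_{2n_i-1}\in T_\al$. The number $x^{**}(g_{w|2n}-g_{-w|2n})$ is zero for $n<n_1$. For $n_i\le n<n_{i+1}$ it depends only on $i$, has sign $\sigma_i$, and has modulus greater than $b-a$. It differs from $(g_w-g_{-w})(y_{2n})$ by at most $4\eta4^{-n}$. Hence
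\[
2\Big\|\sum_nc_ny_{2n}\Big\|\ge(b-a)\sum_i|d_i|-2\eta m .
\]
Since $m\le2\|\sum_nc_nv_n^\al\|$, we obtain $\|\sum_nc_ny_{2n}\|\ge\frac{b-a}4\|\sum_nc_nv^\al_n\|$.

(b): Put $y:=\sum_nc_n(y_{2n}-y_{2n-1})$. In computing $g_w(y)$ we replace $g_w(y_k)$ by $g_{w|k}(y_k)$ when $w_k\ne0$, and by $x^{**}(g_{w|k})$ when $w_k=0$. The total error is at most $2\eta m$, and after the replacement the indices $n$ with $w_{2n-1}=w_{2n}=0$ contribute nothing. Using $g_{e_{2n}}-g_{-e_{2n}}$, where $|c_n|=m$, we get $2\|y\|\ge(b-a)m-4\eta m$. That is,
\[
(b-a)m\le4\|y\|.
\]
Now let $s=\{n_1<\dots<n_p\}\in\mc S_\al$, and let $s'$ be either $\{n_2,n_4,\dots\}$ or $\{n_3,n_5,\dots\}$. The set $\bigcup_{n\in s'}\{2n-1,2n\}$ is a spread of a subset of $s$. So $w:=\sum_{n\in s'}\sigma_n(e_{2n}-e_{2n-1})$ belongs to $T_\al$, where the signs satisfy $\sigma_nc_n=|c_n|$. Using $g_w$ we get
\[
(b-a)\sum_{n\in s'}|c_n|\le\|y\|+2\eta m\le2\|y\| .
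\]
Altogether, $(b-a)\sum_{n\in s}|c_n|\le8\|y\|$. Finally, for $w:=\sum_{n\in s}\sigma_ne_n$, the functional $g_w-g_{-w}$ shows that $2\|\sum_{n\in s}c_ny_n\|\ge(b-a-\eta)\sum_{n\in s}|c_n|$.
\end{proof}

\subsection{Upper estimates}

Let $\Delta:=\{0,1\}^\N$. For a finite word $\tau$, let $[\tau]\con\Delta$ be the corresponding cylinder. If $r$ is an upper semicontinuous ordinal-valued function on $\Delta$, we write $r(\tau)$ for its maximum on $[\tau]$. Given integers $0=l_0<l_1<\cdots$ and $t\in\Delta$, let $t_k$ be the initial segment of $t$ of length $l_k$, and let
\[
J_r(t):=\{k\in\N:r(t_k)<r(t_{k-1})\}
\]
be the finite set of times at which the maximum drops. The next lemma is where the Schreier families enter.

\begin{lemma}\label{drops}
Suppose that $1\le\zeta\le\om_1$ and that $r$ takes values below $\om^\zeta$. Then there are $\al<\zeta$, $p\in\N$ and a strictly increasing $\varphi:\N\to\N$ such that every $J_r(t)$ is the union of $p$ successive, possibly empty, sets whose images under $\varphi$ belong to $\mc S_\al$.
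\end{lemma}

\begin{proof}
Choose $\al<\zeta$ and $p$ with $\max r<\om^\al\cdot p$. Write $r(\tau)=\om^\al\cdot i(\tau)+\bar r(\tau)$ with $\bar r(\tau)<\om^\al$. The sets $J^i(t):=\{k\in J_r(t):i(t_k)=i\}$, $i=p-1,\dots,0$, are successive. We choose $\varphi(k)$ recursively so that, whenever $k\in J^i(t)$, the set $\varphi(J^i(t)\cap[1,k])$ belongs to $\mc S_\al$ and has height at least $\bar r(t_k)$. At step $k$ there are finitely many words $t_k$ to consider. If $k\in J^i(t)$, put $s:=J^i(t)\cap[1,k-1]$. The height of $\varphi(s)$ is $\om^\al$ when $s=\emptyset$, and at least $\bar r(t_{\max s})$ otherwise. In both cases it exceeds $\bar r(t_k)$. So, by \eqref{height}, any large enough $\varphi(k)$ will do.
\end{proof}

\begin{prop}\label{upper}
Let $\be\le\xi\le\om_1$, and let $\mc C$ be a mode of convergence containing $u^\al$ for all $\al<\xi$ and $v^\al$ for all $\al<\be$. Then every sequence in $\mc C_{\be,\xi}$ has a subsequence in $\mc C$.
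\end{prop}

\begin{proof}
Let $(x_n)_n\in\mc C_{\be,\xi}(X)$ have limit $x^{**}$. We may assume that $X$ is separable and $\|x_n\|\le1$. Composing with a continuous surjection from $\Delta$ onto $B_{X^*}$, we regard the elements of $X^{**}$, and the gauges, as functions on $\Delta$. In this way $X$ is a subspace of $\ell_\infty(\Delta)$ consisting of continuous functions. Fix $\vep>0$. We will find a subsequence at distance at most $8\vep$ from $\mc C(\ell_\infty(\Delta))$. As the argument applies to every subsequence of $(x_n)_n$, Lemma \ref{diag} will finish the proof.

Let $r$ be an $\vep$-gauge for $x^{**}$ with values below $\om^\be$, and $r'$ an $\vep$-gauge for $(x_n)_n$ with values below $\om^\xi$. Let $R(\tau)$ and $R'(\tau)$ be the sets of points of $[\tau]$ at which the maxima $r(\tau)$ and $r'(\tau)$ are attained, and fix $q(\tau)\in R'(\tau)$.

\begin{claim}\label{leb}
For every $l$ and all large $l'$, the following holds whenever a word $\tau'$ of length $l'$ extends a word $\tau$ of length $l$.
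\begin{enumerate}
\item[(i)] If $r(\tau')=r(\tau)$, then $x^{**}$ oscillates by at most $2\vep$ on $R(\tau')$.
\item[(ii)] If in addition $r'(\tau')=r'(\tau)$, then $x^{**}$ oscillates by at most $2\vep$ on $R(\tau')\cup R'(\tau')$, and every $x_n$ oscillates by at most $2\vep$ on $R'(\tau')$.
\end{enumerate}
\end{claim}

To see this, give each $t\in\Delta$ an open neighborhood $V_t$, contained in a cylinder of length $l$, on which \eqref{gauge} holds for both gauges. By compactness, for large $l'$ every cylinder $[\tau']$ of length $l'$ is contained in some $V_t$. Then $t\in[\tau]$, so $r(\tau')\le r(t)\le r(\tau)$, and similarly for $r'$. In case (i) we get $|x^{**}-x^{**}(t)|\le\vep$ on $R(\tau')$. In case (ii) we also get $|x_n-x_n(t)|\le\vep$ on $R'(\tau')$ for all $n$, and the same inequality for the limit $x^{**}$. This proves the claim.

Now choose $0=l_0<l_1<\cdots$ and $m_1<m_2<\cdots$, in the order $l_1,m_1,l_2,m_2,\dots$, so that for all $k\in\N$:
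\begin{enumerate}
\item Claim \ref{leb} holds for $l=l_{k-1}$ and $l'=l_k$.
\item $|x_{m_k}(q(\tau))-x^{**}(q(\tau))|\le\vep$ for every $\tau$ of length $l_k$.
\item $x_{m_k}$ oscillates by at most $\vep$ on every cylinder of length $l_{k+1}$.
\end{enumerate}

Fix $t\in\Delta$. We define a step function $k\mapsto b_k(t)$ as follows. Divide $\{0,1,2,\dots\}$ into intervals by cutting just before each element of $J_r(t)$. For such an interval $I$, let $k_I$ be the least positive element of $I\setminus J_r(t)$. On $I$, let $b_k(t)$ be constantly equal to the value of $x^{**}$ at some point of $R(t_{k_I})$, or to $0$ if $k_I$ does not exist. If $k\in I\setminus J_r(t)$ is positive, then $R(t_k)\con R(t_{k_I})$, so by (i)
\begin{equation}\label{step}
|x^{**}-b_k(t)|\le2\vep\quad\text{on }R(t_k).
\end{equation}
Let
\[
E(t):=J_r(t)\cup J_{r'}(t)\cup\{k\in\N:k+1\in J_{r'}(t)\}.
\]
Take $k\in\N\setminus E(t)$ and a point $t'\in R(t_k)$, and observe that $R'(t_{k+1})\con R'(t_k)$. By (3), (ii), (2), (ii) and \eqref{step}, consecutive terms of the list
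\[
x_{m_k}(t),\quad x_{m_k}(q(t_{k+1})),\quad x_{m_k}(q(t_k)),\quad x^{**}(q(t_k)),\quad x^{**}(t'),\quad b_k(t)
\]
differ by at most $\vep$, $2\vep$, $\vep$, $2\vep$ and $2\vep$, respectively. Define $a_k(t):=x_{m_k}(t)-b_k(t)$ for $k\in E(t)$, and $a_k(t):=0$ otherwise. Then $a_k,b_k\in\ell_\infty(\Delta)$ and
\[
\|x_{m_k}-a_k-b_k\|\le8\vep\quad\text{for all }k\in\N .
\]

It remains to see that $(a_k)_k$ and $(b_k)_k$ belong to $\mc C$. Let $(z_k)_k$ be a bounded sequence in $\ell_\infty(\Delta)$, and let $\varphi:\N\to\N$ be strictly increasing. The formulas for the norms of the model sequences give the following two facts.
\begin{enumerate}
\item[(A)] If $\varphi(\supp(z_k(t))_k)\in\mc S_\al$ for all $t$, then $(u^\al_{\varphi(k)})_k$ dominates $(z_k)_k$.
\item[(B)] If $\varphi(\jump((z_k(t))_k))\in\mc S_\al$ for all $t$, then $(v^\al_{\varphi(k)})_k$ dominates $(z_k)_k$.
\end{enumerate}
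We apply Lemma \ref{drops} to $r$ and to $r'$; when $\be=0$ or $\xi=0$ the corresponding gauge vanishes and has no drops. Since $\be\le\xi$, the resulting decomposition of $E(t)$ writes $(a_k)_k$ as a finite sum of sequences as in (A), with $\al<\xi$. Here, for the last set in the definition of $E(t)$, one uses the map $k\mapsto\varphi(k+1)$. Hence $(a_k)_k\in\mc C$. Next, if $J^i(t)$, $i<p$, are the pieces of $J_r(t)$, then
\[
b_k(t)=b_0(t)+\sum_{i<p}\ \sum_{j\in J^i(t),\,j\le k}\big(b_j(t)-b_{j-1}(t)\big).
\]
Because the pieces are successive, each inner sum telescopes and is bounded by $2$. So $(b_k)_k$ is the sum of a constant sequence and of finitely many sequences as in (B), with $\al<\be$. Hence $(b_k)_k\in\mc C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The unit basis of $\ell_1$ dominates every bounded sequence, so no sequence in $\mc C$ is equivalent to it. By Rosenthal's theorem \cite{Ro1}, every sequence in $\mc C$ has a weakly Cauchy subsequence. Define $\xi$ and $\be$ by \eqref{pair}. By Proposition \ref{upper}, the sets in $\mc K_{\be,\xi}$ are $\mc C$-compact.

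Conversely, take a weakly Cauchy sequence in $\mc C$. It has a subsequence of order at most $\xi$. Indeed, for $\xi=\om_1$ this is Proposition \ref{basic} (d), and for $\xi<\om_1$ the contrary would give $u^\xi\in\mc C$, by Proposition \ref{lower} (b). In particular its limit has order at most $\xi$. If $\be<\xi$, then $v^\be\notin\mc C$, and Proposition \ref{lower} (a) shows that the limit has order at most $\be$. So every $\mc C$-compact set is in $\mc K_{\be,\xi}$.

Finally, by Proposition \ref{models}, the set $\{u^\al_n\}_n$ belongs to $\mc K_{\be,\xi}$ exactly when $\al<\xi$, and $\{v^\al_n\}_n$ exactly when $\al<\be$. This gives the uniqueness.
\end{proof}

\subsection{Some consequences}

For a definable kind of convergence, condition (C2) can be dropped. The argument is that of P.~Erd\H{o}s and M.~Magidor \cite{EM}.

\begin{cor}\label{summ}
Let $\mc D$ satisfy {\rm(C1)} and {\rm(C3)}, and suppose that for every bounded sequence $(x_n)_n$ the set $\{M:(x_n)_{n\in M}\in\mc D\}$ is analytic. Then the class of $\mc D$-compact sets is the class of all bounded sets or one of the $\mc K_{\be,\xi}$. For Ces\`aro convergence it is $\mc K_{0,1}$.
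\end{cor}

\begin{proof}
The sequences all of whose subsequences are in $\mc D$ form a mode of convergence $\mc C$. Analytic sets are Ramsey \cite{Si}, so every bounded sequence has a subsequence which either is in $\mc C$ or has no subsequence in $\mc D$. Hence $\mc C$ and $\mc D$ have the same compact sets. For the last assertion use \eqref{pair}: every subsequence of $u^0$ is Ces\`aro convergent, while $u^1$ and $v^0$ are not.
\end{proof}

This applies, for instance, to summability by any regular matrix, to statistical convergence and to almost convergence.

\begin{cor}
Every notion of compactness other than relative norm compactness contains the Banach-Saks sets. The notions lying strictly between relative norm compactness and relative weak compactness are precisely the classes of relatively $\xi$-weakly compact sets, $1\le\xi<\om_1$.
\end{cor}

\begin{proof}
If $(\be,\xi)\ne(0,0)$, then $\mc K_{0,1}\con\mc K_{\be,\xi}$. The intermediate notions are the $\mc K_{0,\xi}$ with $1\le\xi<\om_1$. These are identified by applying Lemma \ref{spread} and Proposition \ref{lower} (b) to the weakly null sequences $(x_n-x)_n$.
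\end{proof}

Each notion of countable order is also described by two forbidden sequences.

\begin{cor}
Let $\be\le\xi<\om_1$. A bounded set $A$ fails to be in $\mc K_{\be,\xi}$ if and only if it contains a sequence $(y_n)_n$ such that $(y_n)_n$ dominates $v^\be$ or $(y_{2n}-y_{2n-1})_n$ dominates $u^\xi$.
\end{cor}

\begin{proof}
If $A\notin\mc K_{\be,\xi}$, apply Rosenthal's theorem and Proposition \ref{lower}. If a set in $\mc K_{\be,\xi}$ contained such a sequence, then a subsequence of $v^\be$ or of $u^\xi$ would be in $\mc C_{\be,\xi}$, contrary to Proposition \ref{models} (b).
\end{proof}

\section{The notions which pass to convex hulls}

We now answer Question \ref{q2}.

\begin{thm}\label{hull}
Let $\be\le\xi\le\om_1$. If $A\in\mc K_{\be,\xi}$, then $\conv(A)\in\mc K_{\be,1+\xi}$. The class $\mc K_{\be,\xi}$ is stable under convex hulls if and only if $\xi=0$ or $\xi\ge\om$.
\end{thm}

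In particular, the smallest notion of compactness which contains the Banach-Saks sets and is stable under convex hulls is $\mc K_{0,\om}$.

The idea is to regard a point of $\conv(A)$ as the mean of a random point of $A$, and to show that a large order of the mean is inherited with positive probability. For related results on ordinal indices and convexity see \cite{Bo,LPR}. The transfinite part of the argument is common to the two invariants, so we isolate it.

Fix $T=T_\al$, a probability space $(\Omega,\PP)$ and $\de>0$. A \emph{random ordinal} is a measurable function on $\Omega$ with countably many values, each of them an ordinal or $\infty$; we agree that $\infty+\ga=\infty$. A \emph{random rank} is a family $(\rho(w))_{w\in T}$ of random ordinals, never equal to $\infty$, such that $w\mapsto\rho(w)$ is upper semicontinuous for each point of $\Omega$. Given $w\in T$, an ordinal $\ga$ and a random ordinal $\la$, we call $(w,\ga,\la)$ \emph{admissible} when there are $p>1-\de$ and an open neighborhood $V$ of $w$ such that
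\begin{equation}\label{adm}
\PP(\rho(h)\ge\la)\ge p\quad\text{for all $h\in V$ with }\hgt(h)\ge\ga .
\end{equation}

\begin{lemma}\label{random}
Let $\rho$ be a random rank and $\kappa\in\{1,\om\}$. Suppose that
\begin{equation}\label{onestep}
\PP(\rho(w)\ge\la+1)>0\quad\text{for all admissible $(w,\ga,\la)$ with }\hgt(w)\ge\ga+\kappa .
\end{equation}
Then, for every $\zeta<\om_1$, we have $\PP(\rho(w)\ge\la+\om^\zeta)>0$ for all admissible $(w,\ga,\la)$ with $\hgt(w)\ge\ga+\kappa\cdot\om^\zeta$. In particular, $\PP(\rho(0)\ge\om^\zeta)>0$ if $\om^\al=\kappa\cdot\om^\zeta$.
\end{lemma}

\begin{proof}
We use induction on $\zeta$, the case $\zeta=0$ being the hypothesis. Suppose that the conclusion fails for some $\zeta>0$ and $(w,\ga,\la)$. Take $V,p$ as in \eqref{adm}, and $\vep>0$ with $p-4\vep>1-\de$. There are $\zeta'<\zeta$ and $m\in\N$ such that, writing $\nu:=\om^{\zeta'}$, we have $\rho(w)<\la+\nu m$ outside an event of probability at most $\vep$. After shrinking $V$, we also have $\rho\le\rho(w)$ on $V$ outside an event of probability at most $\vep$. Redefine $\la$ to be $\infty$ on these two events. Then \eqref{adm} holds with $p-2\vep$, and $\rho(h)<\la+\nu m$ everywhere, for all $h\in V$. The function
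\[
j(h):=\#\{0\le i<m:\rho(h)\ge\la+\nu i\}
\]
is upper semicontinuous in $h$. The numbers
\[
c_k:=\inf\{\EE j(h):h\in V,\ \hgt(h)\ge\ga+\kappa\nu k\}
\]
form a nondecreasing sequence in $[0,m]$, so $c_{k+1}<c_k+\vep$ for some $k$. Put $\ga':=\ga+\kappa\nu k$, and take $w'\in V$ with $\hgt(w')\ge\ga'+\kappa\nu$ and $\EE j(w')<c_k+\vep$. Choose an open neighborhood $V'\con V$ of $w'$ such that $j\le j(w')$ on $V'$ outside an event of probability at most $\vep/m$. For $h\in V'$ with $\hgt(h)\ge\ga'$,
\[
\PP(j(h)<j(w'))\le\EE(j(w')-j(h))^+=\EE(j(w')-j(h))+\EE(j(h)-j(w'))^+\le2\vep .
\]
Let $\la':=\la+\nu\cdot\max\{j(w')-1,0\}$. We have $\rho(h)\ge\la'$ whenever $\rho(h)\ge\la$ and $j(h)\ge j(w')$. So $(w',\ga',\la')$ is admissible, with constant $p-4\vep$. But $\rho(w')<\la'+\nu$ everywhere, contrary to the inductive hypothesis for $\zeta'$. For the last assertion take $\ga=0$ and $\la=0$.
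\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
For $1\le\xi<\om$ there is a relatively $\xi$-weakly compact set whose convex hull is not relatively $\xi$-weakly compact. This is proved in \cite{LRT} for $\xi=1$ and in \cite[Section 4]{BC2} in general. Since that hull is relatively weakly compact, it is not in $\mc K_{\be,\xi}$ for any $\be$. The case $\xi=0$ is Mazur's theorem, and $1+\xi=\xi$ for $\xi\ge\om$. So it suffices to prove the first assertion.

Let $A\in\mc K_{\be,\xi}$, and suppose that $\conv(A)\notin\mc K_{\be,1+\xi}$. By a theorem of C.~Stegall \cite[Addendum]{Ro2}, the convex hull of a weakly precompact set is weakly precompact. Hence $\conv(A)$ contains a weakly Cauchy sequence which is either in case (I) of Lemma \ref{tree} with $\al=\be<\om_1$, or in case (II) with $\al=1+\xi<\om_1$. Discarding all but countably many points of $A$, we may assume that $X$ is separable, and also that $A\con B_X$. Let $a<b$, $(y_n)_n$ and $(g_w)_{w\in T}$ be given by that lemma, and put $\theta:=(b-a)/2$ and $\de:=\theta/4$. Write $y_n$ as the mean of a finitely supported probability $\mu_n$ on $A$. We will use the following elementary fact about a random variable $Z$:
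\begin{equation}\label{markov}
\text{if $Z\le2$ and $\EE Z\ge2\theta$, then $\PP(Z>\theta)\ge\theta/2=2\de$.}
\end{equation}

To a sequence $(\phi_n)_{n\in M}$ of real functions on $T$ we associate a rank. Let $T^0:=T$. Let $T^{\ga+1}$ consist of those $w\in T^\ga$ such that, for every neighborhood $V$ of $w$, the oscillation of $\phi_n$ on $V\cap T^\ga$ exceeds $\theta$ for all but finitely many $n\in M$. Take intersections at limit stages. These sets are closed, and isolated points are removed at each step. So $\rho(w):=\max\{\ga:w\in T^\ga\}$ is upper semicontinuous and $\rho(w)\le\hgt(w)$. Since $T$ is countable, $\rho$ is a random rank when the $\phi_n$ depend measurably on a point of $\Omega$.

Suppose that $\phi_n(w)=x_n^{**}(g_w)$, and that $r$ is a $\theta/3$-gauge for some subsequence of $(x_n^{**})_{n\in M}$. Then $r(g_w)\ge\ga$ on $T^\ga$, by induction on $\ga$. Indeed, if $w\in T^{\ga+1}$ had $r(g_w)=\ga$, then by \eqref{gauge} and the continuity of $g$, infinitely many $\phi_n$ would oscillate by at most $2\theta/3$ on a neighborhood of $w$ in $T^\ga$. Consequently,
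\begin{equation}\label{rankorder}
\text{if $\rho(0)\ge\om^\zeta$, then every subsequence of $(x_n^{**})_{n\in M}$ has order greater than $\zeta$.}
\end{equation}

\medskip
\noindent\emph{Case} (I). Let $\Omega$ be the closure of $\{(g_w(x))_{w\in T}:x\in A\}$ in $[-1,1]^T$, and let $\PP$ be a weak$^*$ limit of a subsequence of the images of the $\mu_n$ on $\Omega$. The coordinate $z_w$ of $z\in\Omega$ has mean $x^{**}(g_w)$, where $x^{**}$ is the limit of $(y_n)_n$. Let $\rho$ be the random rank of the constant sequence $\phi_n=z$.

We check \eqref{onestep} with $\kappa=1$. Let $(w,\ga,\la)$ be admissible with $\hgt(w)>\ga$. By \eqref{height}, \eqref{adm} and \eqref{markov}, for all large $n$ the event
\[
\rho(w+e_n)\ge\la,\qquad\rho(w-e_n)\ge\la,\qquad z_{w+e_n}-z_{w-e_n}>\theta
\]
has probability at least $2\de-2(1-p)>0$. So with positive probability it occurs for infinitely many $n$, and then $\rho(w)\ge\la+1$.

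By Lemma \ref{random}, $\rho(0)\ge\om^\be$ at some $z\in\Omega$. There is a sequence $(x_n)_n$ in $A$ such that $g_w(x_n)\to z_w$ for all $w$, and we may take it in $\mc C_{\be,\xi}$. By \eqref{rankorder} its limit has order greater than $\be$, a contradiction.

\medskip
\noindent\emph{Case} (II). For $x\in A$ define $\Gamma_n(x)\in[-2,2]^T$ by $\Gamma_n(x)_w:=(g_{w+e_n}-g_{w-e_n})(x)$ if $w\pm e_n$ are successors of $w$, and $\Gamma_n(x)_w:=0$ otherwise. Choose $N$ such that the images of $\mu_n$ under $\Gamma_n$, $n\in N$, converge weak$^*$ to a probability $\PP$, and let $\Omega$ be its support. If $\hgt(w)>0$, the coordinate $z_w$ has mean at least $2\theta$, so $\PP(z_w>\theta)\ge2\de$.

Fix a metric on $[-2,2]^T$. For $z\in\Omega$ let $x_n(z)$ be the first point in the finite support of $\mu_n$ whose image under $\Gamma_n$ is nearest to $z$. This is a Borel function of $z$. Since $z$ lies in the support of $\PP$, we have $\Gamma_n(x_n(z))\to z$ along $N$. For $M\con N$, let $\rho^M$ be the random rank of the functions $\phi_n(w):=g_w(x_n(z))$, $n\in M$. Note that $\rho^{M'}\ge\rho^M$ when $M'\setminus M$ is finite.

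\begin{claim}\label{stable}
There is $M\con N$ such that, for every $M'\con M$, we have $\rho^{M'}=\rho^M$ almost surely.
\end{claim}

Enumerate as $(w_i,\ga_i)_i$ the pairs with $w\in T$ and $\ga\le\hgt(w)$, and set $\Phi(M):=\sum_i2^{-i}\PP(\rho^M(w_i)\ge\ga_i)$. Starting with $M_0:=N$, choose $M_{k+1}\con M_k$ at which $\Phi$ is within $2^{-k}$ of its supremum over the infinite subsets of $M_k$. If $M$ diagonalizes the $M_k$, then $\Phi$ is constant on the infinite subsets of $M$. This proves the claim.

Fix such an $M$ and a free ultrafilter $\mc U$ on it, and write $\rho:=\rho^M$. We check \eqref{onestep} with $\kappa=\om$. Let $(w,\ga,\la)$ be admissible, with $V$ as in \eqref{adm} and $\hgt(w)\ge\ga+\om$.

\begin{claim}\label{hide}
For every $\vep>0$ and every open neighborhood $W$ of $w$ there is $h\in W$ with $\hgt(h)>\ga$ such that, for both signs,
\[
\lim_{n\to\mc U}\PP\big(\rho(h)\ge\la>\rho(h\pm e_n)\big)\le\vep .
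\]
\end{claim}

Put $F(h):=\PP(\rho(h)\ge\la)$. By upper semicontinuity $\PP(\rho(h\pm e_n)>\rho(h))\to0$, so the limit above equals $F(h)-\lim_{\mc U}F(h\pm e_n)$. If the claim fails, then every $h\in W$ with $\hgt(h)>\ga$ has successors $h'$, as close to $h$ as we wish, with $F(h')<F(h)-\vep$. Take an integer $m>1/\vep$. Since $\hgt(w)\ge\ga+m$, by \eqref{height} we can make $m$ consecutive steps of this kind inside $W$, starting from $w$. This is impossible, because $0\le F\le1$, and the claim follows.

Use Claim \ref{hide} to choose $h_k\in V$, with $h_k\to w$, corresponding to $\vep=2^{-k}$. The events
\[
E_k:=\{z\in\Omega:\rho(h_k)\ge\la\text{ and }z_{h_k}>\theta\}
\]
have probability at least $\de$, and hence so does $E:=\limsup_kE_k$. Choose $k_1<k_2<\cdots$ such that $\PP(E\setminus\bigcup_{k_j\le k<k_{j+1}}E_k)\le2^{-j}$ for all $j$. For large $n$, let $D_{k,n}$ be the set of $z\in E_k$ at which one of the conditions
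\begin{equation}\label{good}
\rho(h_k+e_n)\ge\la,\qquad\rho(h_k-e_n)\ge\la,\qquad\Gamma_n(x_n(z))_{h_k}>\theta
\end{equation}
fails. The third one holds eventually at each point of $E_k$, so $\lim_{\mc U}\PP(D_{k,n})\le2\cdot2^{-k}$. Thus there is $M'=\{n_1<n_2<\cdots\}\con M$ such that $\PP(D_{k,n_j})\le3\cdot2^{-k}$ whenever $k_j\le k<k_{j+1}$. By the Borel-Cantelli lemma, for almost every $z\in E$ and all large $j$ there is $k\in[k_j,k_{j+1})$ such that \eqref{good} holds with $n=n_j$. The corresponding points $h_k\pm e_{n_j}$ tend to $w$, they satisfy $\rho^{M'}\ge\la$, and the values of $\phi_{n_j}$ at them differ by more than $\theta$. So $\rho^{M'}(w)\ge\la+1$ almost surely on $E$. By Claim \ref{stable}, this gives \eqref{onestep}.

Since $\om^{1+\xi}=\om\cdot\om^\xi$, Lemma \ref{random} provides $z\in\Omega$ at which $\rho(0)\ge\om^\xi$. By \eqref{rankorder}, the sequence $(x_n(z))_{n\in M}$ in $A$ has no subsequence of order at most $\xi$, a contradiction.
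\end{proof}

\subsection{Spreading families}

For a compact family $\mc F$ of finite subsets of $\N$, let $X_{\mc F}$ be the completion of $c_{00}$ under the norm $\|c\|_{\mc F}:=\max\{\|c\|_\infty,\sup_{s\in\mc F}\sum_{n\in s}|c_n|\}$. The counterexample of \cite{LRT} lies in a space of this kind. Conjecture 1 of that paper states that there is no counterexample when the family is hereditary and spreading. The following observation disproves it.

\begin{prop}
For every compact hereditary family $\mc F$ there is a compact, hereditary and spreading family $\mc G$ such that $X_{\mc F}$ embeds isomorphically into $X_{\mc G}$. Hence some such $X_{\mc G}$ contains a Banach-Saks set whose convex hull is not Banach-Saks.
\end{prop}

\begin{proof}
We may assume that $\mc F$ contains the singletons. Partition $\N$ into successive intervals $I_i$ with $\#I_i\ge2^i\sum_{j<i}\#I_j$. Let $\mc H$ consist of the subsets of the sets $\bigcup_{i\in s}I_i$, $s\in\mc F$, and let $\mc G$ consist of the spreads of members of $\mc H$. Then $\mc G$ is hereditary and spreading. If an infinite set had all its initial segments in $\mc G$, K\"onig's lemma would give an infinite set with all its initial segments in $\mc H$, contrary to the compactness of $\mc F$. So $\mc G$ is compact. A spread of a subset of $\bigcup_{i\in s}I_i$ has at most $2^{-i}\#I_i$ points in $I_i$ when $i\notin s$. Therefore, if $x_i$ is the average of the unit vectors over $I_i$, then $\|c\|_{\mc F}\le\|\sum_ic_ix_i\|_{\mc G}\le2\|c\|_{\mc F}$.
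\end{proof}

\section{Operator ideals determined by sequences}

For a bounded sequence $x=(x_n)_n$ in $X$, let $R_x:\ell_1\to X$ be the operator with $R_xe_n=x_n$. We call an operator ideal $\mk I$ \emph{sequential} when an operator $T$ belongs to $\mk I$ as soon as every bounded sequence in its domain has a subsequence $x$ with $TR_x\in\mk I$. Recall that $\mk I$ is \emph{injective} when $T\in\mk I$ whenever $JT\in\mk I$ for an isometric embedding $J$. Let $\mk K_{\be,\xi}$ be the class of operators $T:X\to Y$ such that $T(B_X)\in\mc K_{\be,\xi}$.

\begin{thm}\label{ideals}
The closed, injective and sequential operator ideals are the ideal of all operators and the ideals $\mk K_{\be,\xi}$, $\be\le\xi\le\om_1$, which are pairwise distinct. Among the latter, only the compact and the weakly compact operators are stable under taking adjoints.
\end{thm}

\begin{proof}
By (C1)--(C3) and Lemma \ref{diag}, $\mk K_{\be,\xi}$ is a closed injective ideal, and it is clearly sequential. By Proposition \ref{models}, it contains $R_{u^\al}$ exactly when $\al<\xi$, and $R_{v^\al}$ exactly when $\al<\be$. So these ideals are distinct.

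Conversely, let $\mk I$ be closed, injective and sequential, and let $\mc C$ consist of the sequences $x$ with $R_x\in\mk I$. Condition (C1) holds because $\mk I$ is closed and contains the finite rank operators. Condition (C2) follows from the ideal property. For (C3), use injectivity to regard $R_x$ as an operator into the closed span of $x$, and then compose. Since $\mk I$ is sequential, $T:X\to Y$ is in $\mk I$ if and only if $T(B_X)$ is $\mc C$-compact. Now apply Theorem \ref{main}.

The ideals $\mk K_{0,0}$ and $\mk K_{0,\om_1}$ are stable under adjoints, by the theorems of Schauder and Gantmacher. Since $c_0$ has Szlenk index $\om$, its identity is in $\mk K_{1,1}$, whereas the identity of $\ell_1$ is in no $\mk K_{\be,\xi}$. This excludes $\be\ge1$. For $1\le\xi<\om_1$, let $T:\ell_1(\mc S_\xi)\to c_0$ send $e_s$ to the indicator function of $s$. It is weakly compact because $\mc S_\xi$ is compact, and therefore $T\in\mk K_{0,1}$. But $(T^*e_n)_n$ is equivalent to $u^\xi$, so $T^*\notin\mk K_{0,\xi}$.
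\end{proof}

In contrast, the factorization theorem of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP} holds for all these ideals except the compact operators. The argument follows S.~Heinrich \cite{He}, and the case $\be=0$ is known \cite{BC1}.

\begin{prop}
If $\xi\ge1$, then every operator in $\mk K_{\be,\xi}$ factors through a Banach space whose unit ball is in $\mc K_{\be,\xi}$.
\end{prop}

\begin{proof}
Write $\mc C:=\mc C_{\be,\xi}$, and let $W\con X$ be the image of the unit ball under the operator. Let $X_n$ be $X$ normed by the Minkowski functional of $2^nW+2^{-n}B_X$, and let $Y$ be the diagonal of $Z:=(\bigoplus_nX_n)_{\ell_2}$. The operator factors through $Y$ \cite{DFJP}. The image of $B_Y$ in $X$ is contained in $2(2^nW+2^{-n}B_X)$ for every $n$, so it is $\mc C$-compact by Lemma \ref{diag}.

Let $(y_k)_k$ be a sequence in $B_Y$, and let $P_m$ be the projection of $Z$ onto the first $m$ coordinates. Passing to a subsequence, we may assume that $(P_my_k)_k\in\mc C(Z)$ for all $m$, and that $\|y_k\|_{X_n}\to c_n$ for each $n$, where $\sum_nc_n^2\le1$. Choose $m_k\to\infty$ so slowly that $\sum_{n\le m_k}(\|y_k\|_{X_n}-c_n)^2\to0$. Then
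\[
\limsup_k\|P_{m_k}y_k-P_my_k\|\le\Big(\sum_{n>m}c_n^2\Big)^{1/2},
\]
so $(P_{m_k}y_k)_k\in\mc C(Z)$ by (C1). A subsequence of $(y_k-P_{m_k}y_k)_k$ differs by a norm null sequence from a bounded, disjointly supported one. The latter is dominated by the unit basis of $\ell_2$, which is in $\mc C_{0,1}$ because $\ell_2$ has Szlenk index $\om$. Hence $(y_k)_k$ has a subsequence in $\mc C(Z)$, and so in $\mc C(Y)$.
\end{proof}

\end{document}
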